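# A Short Proof of the Optimal Secure Exact-Repair Tradeoffs for Small Distributed Storage Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $(n,k,d)$ distributed storage system (DSS) spreads a file over $n$ nodes so that any $k$ nodes recover it and any $d$ nodes rebuild a lost node exactly. A Type-I wiretapper reads the contents of $l<k$ nodes, and a Type-II wiretapper reads the data sent to repair them. Tandon, Amuru, Clancy and Buehrer determined the secure storage–bandwidth tradeoff against both wiretappers for $n\le4$, and for the $(n,n-1,n-1)$-DSS with $l=n-2$.

We give a short, self-contained proof of all these results. One application of the chain rule, to the messages leaving a single node, settles $l=n-2$. The same inequality and one use of subadditivity give the Type-I bound for the $(4,3,3)$-DSS, which previously needed a separate argument. The two remaining Type-II bounds take one line each after choosing a repair message of largest entropy. The proof needs no reduction to symmetric codes, no Han's inequality and no auxiliary random variables.

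## I. Introduction

Large storage systems lose disks routinely, and rebuilding them consumes network bandwidth. Dimakis *et al.* [2] found the best tradeoff between the storage $\alpha$ per node and the download $\beta$ per helper when a replacement node may differ from the lost one. Tian [3] showed that demanding an exact replica changes the answer: a file of size $\mathcal B$ in a $(4,3,3)$-DSS must then satisfy $3\mathcal B\le4\alpha+6\beta$. Shorter proofs of this inequality were found by Sasidharan, Senthoor and Kumar [4] and by Duursma [5], [6]. Tian [7] has recently settled all systems with $k=d$, without secrecy, using auxiliary random variables.

Secrecy was brought into the model by Pawar, El Rouayheb and Ramchandran [8], who proved a cut-set bound. Shah, Rashmi and Kumar [9] attained it at the minimum bandwidth regenerating (MBR) point $\alpha=d\beta$.

The two wiretappers already differ for the $(3,2,2)$-DSS with $l=1$. Threshold secret sharing hides one symbol from a Type-I wiretapper with $\alpha=\beta=1$, but a repair exposes two shares. To protect repairs, write the file as the sum of three random symbols, put these on the edges of a triangle, and let each node store its two edges. This needs $\alpha=2$. Tandon *et al.* [1] proved that the doubling is unavoidable, and found the five pairs of tradeoff regions restated in Section III. Their converse consists of six separate computations. The longest adapts Tian's proof to the Type-I wiretapper.

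Later work extended the Type-II results to many more parameters [10]–[13]. The shortest route to the results of [1] that we can assemble from the literature has three parts:

- the reduction to codes whose entropies are invariant under permutations of the nodes [3], [11];
- the Type-II arguments of Ye, Liu, Shum and Yeung [13] for such codes;
- one of Duursma's proofs of Tian's inequality [6, Appendix A], from which the Type-I bound follows by subtracting the entropy of the wiretapped node.

This paper removes the first part and merges the other two. Its contributions are as follows.

1. We prove one inequality (Lemma 1) for arbitrary exact-repair codes. It immediately gives the Type-II converse for $l=n-2$.
2. We derive the Type-I bound $\mathcal B\le\alpha/3+2\beta$ from the same lemma. The term $\alpha/3$ is the Type-II bound for $l=2$, and $2\beta$ is the cost of showing the wiretapper one repair.
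3. We obtain the two other Type-II bounds by numbering the nodes so that a specified message has the largest entropy.

Two earlier arguments are particularly close to ours. For symmetric codes with $l=k-1=d-1$, the chain rule on one node's outgoing messages gives a one-line proof in [13, Section III-B], and that section also subtracts overheard messages from $\alpha$. Lemma 1 refines this chain so that it needs neither symmetry nor Type-II secrecy, which is what allows its reuse for Type-I. Our subadditivity step (8) is the one in Duursma's Proof 2 [6], which builds on [4]. The three different cut inequalities that he combines before this step are replaced here by Lemma 1. The simplification over [6] and [13] thus lies in the proof of the characterization as a whole. All the codes we use are known, and we verify them for completeness.

Section II gives the model and Section III the theorems. Section IV proves the lemma, Section V gives the codes, and Section VI concludes. The remaining converses are in the Appendix.

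## II. System Model

Let $l<k\le d<n$. We say that $X$ *determines* $Y$ if $H(Y|X)=0$. An $(n,k,d)$-DSS consists of discrete random variables with the following properties.

- **Storage.** Node $i$ holds $W_i$, with $H(W_i)\le\alpha$.
- **Reconstruction.** Any $k$ of the $W_i$ determine the file $F$.
- **Exact repair.** For every node $j$ and every set of $d$ other nodes, each helper $i$ in the set sends a function $S_{ij}$ of $W_i$, with $H(S_{ij})\le\beta$. The tuple $S_j$ of these $d$ messages determines $W_j$.

### A. Adversarial Models

- **Type-I security:** $F$ is independent of the contents of any $l$ nodes.
- **Type-II security:** $F$ is independent of the repair data of any $l$ nodes.

Since $S_j$ determines $W_j$, Type-II security implies Type-I security.

Consider the triples $(\alpha,\beta,\mathcal B)$ for which a secure system with $H(F)\ge\mathcal B$ exists. The unit of data is arbitrary, so the *tradeoff region* is the closure of the set of their positive multiples. It is convex, because independent systems can be run side by side (space sharing). The largest $\mathcal B$ in the region for given $(\alpha,\beta)$ is denoted by $\mathcal B^S_I$ or $\mathcal B^S_{II}$.

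Any $d+1$ nodes of a secure system form a secure system. **In all converse proofs we therefore take $n=d+1$.** Put
$$M=H(W_1,\dots,W_n),\qquad b=\max_{i\ne j}H(S_{ij})\le\beta .$$

We use two immediate facts. If $E$ determines the contents of $i$ nodes other than $j$, then it determines $i$ of the $d$ messages in $S_j$, so
$$H(W_j|E)\le H(S_j|E)\le(d-i)\,b. \tag{1}$$
If $E$ is a function of the stored data and is independent of $F$, then $H(E)+H(F)=H(E,F)\le M$, so
$$H(E)\le M-H(F). \tag{2}$$

The cut-set bound of [8] follows from (1), for either wiretapper:
$$H(F)=H(F|W_1,\dots,W_l)\le\sum_{i=l}^{k-1}H(W_{i+1}|W_1,\dots,W_i)\le\sum_{i=l}^{k-1}\min\big(\alpha,(d-i)\beta\big). \tag{3}$$

## III. Main Results

The theorems are those of [1], with the same numbering. We add the $(4,2,2)$-DSS to Theorem 1, so that Theorems 1–4 list every case with $n\le4$ and $1\le l<k$.

**Theorem 1.** *For the $(3,2,2)$-DSS and the $(4,2,2)$-DSS with $l=1$,*
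$$\mathcal B^S_I=\min(\alpha,\beta),\qquad \mathcal B^S_{II}=\min\left(\frac\alpha2,\beta\right).$$

**Theorem 2.** *For the $(4,2,3)$-DSS with $l=1$,*
$$\mathcal B^S_I=\min(\alpha,2\beta),\qquad \mathcal B^S_{II}=\min\left(\frac{2\alpha}3,2\beta\right).$$

**Theorem 3.** *For the $(4,3,3)$-DSS with $l=1$,*
$$\mathcal B^S_I=\min\left(\min(\alpha,2\beta)+\min(\alpha,\beta),\ \frac{\alpha+6\beta}3\right),\qquad \mathcal B^S_{II}=\min(\alpha,3\beta).$$

**Theorem 4.** *For the $(4,3,3)$-DSS with $l=2$,*
$$\mathcal B^S_I=\min(\alpha,\beta),\qquad \mathcal B^S_{II}=\min\left(\frac\alpha3,\beta\right).$$

**Theorem 5.** *For the $(n,n-1,n-1)$-DSS with $l=n-2$,*
$$\mathcal B^S_I=\min(\alpha,\beta),\qquad \mathcal B^S_{II}=\min\left(\frac\alpha{n-1},\beta\right).$$

The cut-set bound (3) supplies all the upper bounds in these theorems except the following four.

| Bound | Setting | Proof |
|---|---|---|
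| $d\,H(F)\le\alpha$ | Theorems 1, 4, 5, Type-II | Section IV |
| $3H(F)\le2\alpha$ | Theorem 2, Type-II | Appendix A |
| $3H(F)\le\alpha+6\beta$ | Theorem 3, Type-I | Appendix B.1 |
| $H(F)\le\alpha$ | Theorem 3, Type-II | Appendix B.2 |

The case $l=0$, where no secrecy is required, is covered in Appendix C.

## IV. Converse for Theorems 1, 4 and 5 and the Idea behind the Other Proofs

Consider first the $(3,2,2)$-DSS. A wiretapper at the repair of node 1 sees $S_{31}$ and knows nothing about the file, yet the one further message $S_{32}$ would reveal all of it. Hence $H(S_{32}|S_{31})\ge H(F)$. In the same way $H(S_{31})\ge H(F)$. Node 3 holds both messages, so $\alpha\ge2H(F)$.

In general we go through the messages of node $n$ in order. At step $j$ we condition on the repair data of the earlier nodes, but only on the *contents* of the later ones.

**Lemma 1.** *In any exact-repair system with $n=d+1$, let*
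$$V_j=(S_1,\dots,S_{j-1},\,W_{j+1},\dots,W_d),\qquad j=1,\dots,d.$$
*Then*
$$d\,M\le\alpha+\sum_{j=1}^dH(V_j). \tag{4}$$

*Proof.* The tuple $V_j$ determines the contents of all nodes except $j$ and $n$. Together with $S_{nj}$ it therefore determines $S_j$, then $W_j$, and then $W_n$ by repair. So $H(V_j,S_{nj})=M$. Since $V_j$ contains $S_{n1},\dots,S_{n,j-1}$,
$$M-H(V_j)=H(S_{nj}|V_j)\le H(S_{nj}|S_{n1},\dots,S_{n,j-1}).$$
By the chain rule, the right-hand sides sum to $H(S_{n1},\dots,S_{nd})\le H(W_n)\le\alpha$. ∎

In Theorems 1, 4 and 5 we have $l=d-1$. Each $V_j$ is a function of the repair data of $d-1$ nodes, so Type-II security and (2) give $H(V_j)\le M-H(F)$. Substituting in (4) yields
$$d\,H(F)\le\alpha,$$
which completes the converse for these three theorems. ∎

The Appendix uses the same idea twice more. For $d=3$, the three tuples are $(W_2,W_3)$, $(S_1,W_3)$ and $(S_1,S_2)$. Subadditivity trades the first and last for two more of the middle kind, and a tuple of that kind exceeds a Type-I observation by at most $2\beta$. For the Type-II wiretapper with $l=1$, it is enough to split off just the first message of node $n$.

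## V. Achievability Proofs

All our secure codes come from ordinary linear codes by the standard coset coding argument [14], [15]. Entropy is measured in symbols of a sufficiently large field $\mathbb F_q$, and $a_1,\dots,a_n$ are distinct elements of this field.

**Lemma 2.** *Suppose that the stored symbols and repair messages are linear forms in a uniform vector $X\in\mathbb F_q^m$, and that any $k$ nodes determine $X$. Suppose that the wiretapper has $N<q$ possible observations, each of rank at most $e\le m$. Then a file of $m-e$ symbols can be stored securely.*

*Proof.* Choose linear forms $\varphi_1,\dots,\varphi_{m-e}$ in turn. Each must avoid the $N$ subspaces spanned by one observation together with the forms already chosen. These subspaces are proper, so they contain at most $Nq^{m-1}<q^m$ forms in all, and a choice exists.

The chosen forms are linearly independent modulo each observation. Hence $F=(\varphi_1(X),\dots,\varphi_{m-e}(X))$ is uniform and independent of each observation. To store a given file, draw $X$ uniformly from its preimage. ∎

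### A. Achievability under the Type-II constraint

We use the product-matrix MBR code [16], [9], written with polynomials. Let $X$ list the free coefficients of
$$f(x,y)=\sum_{0\le u,v<d}c_{uv}x^uy^v,\qquad c_{uv}=c_{vu},\qquad c_{uv}=0\ \text{ if } u,v\ge k .$$
There are $m=\sum_{i=0}^{k-1}(d-i)$ of them. Node $i$ stores the polynomial $f(a_i,y)$, so $\alpha=d$.

*Repair.* Helper $i$ sends $f(a_i,a_j)=f(a_j,a_i)$, so $\beta=1$. Any $d$ such values determine $f(a_j,y)$.

*Reconstruction.* By linearity, it suffices to show that $f=0$ whenever $k$ nodes store zero. Write $f=\sum_vp_v(x)y^v$, so that each $p_v$ has $k$ roots. For $v\ge k$ we have $\deg p_v<k$, and so $p_v=0$. Since $c_{uv}=c_{vu}$, the remaining $p_v$ now have degree less than $k$, and they vanish too.

*Security.* Whichever helpers are used, the repair data of a node are values of its own polynomial. Once $i$ nodes are known, the polynomial of another node is known at $i$ points, so it adds at most $d-i$ to the rank. Thus Lemma 2 applies with $e=\sum_{i=0}^{l-1}(d-i)$ and achieves
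$$(\alpha,\beta,\mathcal B)=\Big(d,\ 1,\ \sum_{i=l}^{k-1}(d-i)\Big). \tag{5}$$

For Theorems 1–5 these points are $(2,1,1)$, $(3,1,2)$, $(3,1,3)$, $(3,1,1)$ and $(n-1,1,1)$. Scaling each by $\min(\alpha/d,\beta)$ gives the stated value of $\mathcal B^S_{II}$.

### B. Achievability under the Type-I constraint

Here Lemma 2 applies with $e=l\alpha$, so a linear code of dimension $m$ gives $\mathcal B=m-l\alpha$.

*1) $(\alpha,\beta)=(1,1)$ and $\mathcal B=k-l$ when $k=d$.* Use a Reed–Solomon code: node $i$ stores $p(a_i)$, where $\deg p<k$, and helpers send what they store. Any $k$ values determine $p$, and $m=k$. After scaling, this completes Theorems 1, 4 and 5.

*2) $(\alpha,\beta)=(2,1)$ and $\mathcal B=4-2l$ for the $(4,2,3)$-DSS.* We use the cyclic code recalled in the introduction of [5], which has $m=4$.

| node 1 | node 2 | node 3 | node 4 |
|---|---|---|---|
| $x_1,\ x_3+x_4$ | $x_2,\ x_4+x_1$ | $x_3,\ x_1+x_2$ | $x_4,\ x_2+x_3$ |

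Nodes $\{1,2\}$ determine all four symbols, and so do nodes $\{1,3\}$. To repair node 1, the helpers send $x_2$, $x_1+x_2$ and $x_2+x_3+x_4$, and the first message is subtracted from the other two. All other cases are cyclic shifts of these. The point $(2,1,2)$ completes Theorem 2.

*3) $(\alpha,\beta)=(3,2)$ and $\mathcal B=8-3l$ for the $(4,3,3)$-DSS.* We use the layered code of [17]. For each of the four triples of nodes, independently take three symbols with sum zero and give one to each member. Then $m=8$ and $\alpha=3$. Any three nodes hold at least two symbols of every triple, so they determine all the symbols. To repair node $j$, helper $i$ sends its symbols from the two triples that contain both $i$ and $j$.

At $\beta=1$, the Type-I expression in Theorem 3 equals
$$2\alpha\ \text{ on }[0,1],\qquad \alpha+1\ \text{ on }[1,\tfrac32],\qquad \tfrac\alpha3+2\ \text{ on }[\tfrac32,3],\qquad 3\ \text{ on }[3,\infty).$$
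Up to scaling, its corners are $(1,1,2)$, $(3,2,5)$ and $(3,1,3)$. They are attained by code 1), code 3) and (5), respectively. Space sharing gives the rest of the region.

*Remark 1.* Codes 2) and 1) replace Tables I and II of [1], which do not meet all the requirements as printed. In Table I, nodes 3 and 4 hold only three independent symbols. In Table II, nodes 1 and 2 hold the same symbol.

## VI. Conclusion

Beyond the cut-set bound, every converse in [1] follows from splitting the content of one node along the messages it sends. In particular, the Type-I bound for one wiretapped node of the $(4,3,3)$-DSS and the Type-II bound for two wiretapped nodes come from the same inequality. Four known linear codes, combined with coset coding, attain all the bounds. We have not addressed the wider Type-II parameter ranges of [12] and [13].

## VII. Appendix

### A. Converse for Theorem 2: $(4,2,3)$-DSS, $l=1$

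Number the nodes so that $S_{41}$ is a message of largest entropy, that is, $H(S_{41})=b$. This message is part of $S_1$ and is a function of $W_4$. Hence, for any $k$,
$$H(W_4|S_1)\le H(W_4|S_{41})=H(W_4)-b\le\alpha-b. \tag{6}$$
For $k=2$, the pair $(S_1,W_4)$ determines $F$. By Type-II security, (6) and (1),
$$H(F)=H(F|S_1)\le H(W_4|S_1)\le\min(\alpha-b,\,2b)\le\tfrac23(\alpha-b)+\tfrac13(2b)=\tfrac23\alpha. \qquad∎$$

### B. Converse for Theorem 3: $(4,3,3)$-DSS, $l=1$

*1) Type-I constraint.* Exchanging the names of nodes 1 and 3 if necessary, assume that $H(W_2,W_3)\le H(W_1,W_2)$. Lemma 1 then gives
$$3M\le\alpha+H(W_1,W_2)+H(S_1,W_3)+H(S_1,S_2). \tag{7}$$
Because $S_i$ determines $W_i$, the inequality $H(S_1,S_2|W_1,W_2)\le H(S_1|W_1,W_2)+H(S_2|W_1,W_2)$ reads
$$H(W_1,W_2)+H(S_1,S_2)\le H(S_1,W_2)+H(S_2,W_1). \tag{8}$$
Therefore
$$3M\le\alpha+H(S_1,W_2)+H(S_2,W_1)+H(S_1,W_3). \tag{9}$$
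By (1), followed by Type-I security and (2), each of the last three terms satisfies
$$H(S_j,W_i)\le H(W_i)+2\beta\le M-H(F)+2\beta .$$
Substituting in (9) gives $3H(F)\le\alpha+6\beta$. ∎

*2) Type-II constraint.* Number the nodes as in Appendix A. Nodes 1, 4 and 2 determine $F$, so Type-II security, (6) and (1) give
$$H(F)=H(F|S_1)\le H(W_4|S_1)+H(W_2|W_1,W_4)\le(\alpha-b)+b=\alpha. \qquad∎$$

### C. The case $n\le4$, $l=0$

No secrecy was used to obtain (9). Bounding each of its last three terms by $\alpha+2\beta$ gives Tian's inequality $3H(F)\le3M\le4\alpha+6\beta$ for the $(4,3,3)$-DSS. Together with (3), it defines a region with corners $(1,1,3)$, $(3,2,8)$ and $(3,1,6)$.

For the other systems with $n\le4$, the corners of (3) are:

- $(d,1,d)$ when $k=1$;
- $(1,1,2)$ and $(2,1,3)$ when $k=d=2$;
- $(2,1,4)$ and $(3,1,5)$ when $(k,d)=(2,3)$.

Every one of these points is attained by a code of Section V with $l=0$. The characterization therefore covers all $n\le4$ and all $l<k$. ∎
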